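\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\begin{center}
{\Large\bf The Manakov-Zakharov-Ward model as the complete\\[2pt] decoupling limit of a membrane in supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The integrable Manakov-Zakharov-Ward model is known as a formal large-wrapping limit of the membrane, in a toy background or after discarding fluctuations. Here it is obtained in a smooth solution of eleven-dimensional supergravity, with no bosonic fluctuation discarded. The background is the M-theory dual of the Klebanov-Strassler throat, and the membrane is tilted by a critical angle. Of its eight transverse fields, three form the SU(2) model, two are free and three are massive. We prove that membrane solutions converge to solutions of this limit for as long as the latter are smooth, even if the massive modes carry finite energy, and we find the optimal rate. Ward's one-solitons solve the membrane equations exactly. An integrable deformation with target $S^3\times S^1$ is also obtained, as the limit of the membrane action in a local supergravity solution.
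\end{abstract}

\section{Introduction}

Solvable regimes of the membrane are scarce: even in flat space its fluctuations scatter non-trivially \cite{ST}. Recently, Osten \cite{Osten} proposed a regime that is integrable and retains all three world-volume dimensions. For a membrane wrapped many times on the torus of $\mathbb{R}_t\times T^2\times G$, with suitable four-form flux, the action reduces to that of the Manakov-Zakharov-Ward (MZW) model \cite{MZ,Ward}.

That result has three limitations. The product background does not solve the supergravity equations. Its embedding into the uplift of AdS$_3\times S^3\times T^4$ omits the AdS$_3$ fluctuations, which, as we will see, contain light modes that couple at leading order. Finally, the limit is a formal expansion and gives no control over solutions. This letter removes all three limitations for the classical bosonic probe membrane. The results are:
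\begin{itemize}
\item a smooth supersymmetric background in which the \emph{complete} light sector of a membrane is the SU(2) MZW-model and two free fields (section \ref{sec:KS});
\item a \emph{convergence theorem} for solutions, with optimal rate and with the massive modes excited, and a family of solitons that are exact at finite wrapping (section \ref{sec:conv});
\item a one-parameter integrable deformation of the limit, whose target is not a group manifold (section \ref{sec:ell}).
\end{itemize}
The scaling limit is that of \cite{Osten}. The pattern of five massless and three massive bosons is known for the fundamental string in the same throat \cite{AK}. The estimates use the method of Klainerman and Majda \cite{KM,Majda}, and the closest analytic precedent is the derivation of wave maps from stiff potentials \cite{SZ}.

\subsection{The bosonic membrane}

We use mostly plus signature, $F=\dd C$, and the action \cite{BST}
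\begin{equation}
S=T\int\left(-\sqrt{-\gamma}\,\dd^3\sigma+C\right), \label{eq:M2}
\end{equation}
where $\gamma_{MN}$ is the induced metric. With $|F|^2=F_{\mu\nu\rho\lambda}F^{\mu\nu\rho\lambda}/4!$, the supergravity equations are
\begin{equation}
R_{\mu\nu}=\tfrac1{12}F_{\mu\kappa\rho\lambda}F_\nu{}^{\kappa\rho\lambda}-\tfrac16g_{\mu\nu}|F|^2,\qquad \dd\star F+\tfrac12F\wedge F=0. \label{eq:sugra}
\end{equation}
The toy backgrounds of \cite{Osten} have the metric $\eta_{MN}\dd x^M\dd x^N+H_{mn}\dd X^m\dd X^n$ and the flux $F=F_N\wedge\dd x^N$. Here $F_N=\dd B_N$ are three closed three-forms on the transverse space $\mathcal M_H$. In static gauge the limit is
\begin{equation}
x^M=\sigma^M/\eps,\qquad T=\eps T_0,\qquad \eps\to0 .
\end{equation}
Lengths are measured in units of the transverse radius $\bar R$, and $\eps=\bar R/(R\omega)$ for wrapping number $\omega$ and torus radius $R$. Up to a constant, \eqref{eq:M2} then tends to
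\begin{equation}
S_H=T_0\int\left(-\tfrac12H_{mn}\,\partial^MX^m\partial_MX^n\,\dd^3\sigma+B_N\wedge\dd\sigma^N\right). \label{eq:SH}
\end{equation}

\subsection{The Manakov-Zakharov-Ward model}

Let $\mathcal M_H=\mathrm{SU}(2)$ be the unit quaternions, so that $[a,b]=2a\times b$ on $\mathfrak{su}(2)$. Write $j=g^{-1}\dd g$ and, locally, $\vol_{S^3}=\dd\varpi$. For $B_0=B_1=0$ and $B_2=2\kappa\varpi$, the action \eqref{eq:SH} gives
\begin{equation}
\partial^Mj_M+\kappa\,[j_0,j_1]=0. \label{eq:MZW}
\end{equation}
The MZW-model, in Ward's form, is the case $\kappa=1$. With $\partial_\pm=\partial_0\pm\partial_1$ and the flatness of $j$, its equation reads $\partial_-j_+=\partial_2j_2$. This is the compatibility condition of the operators $\partial_++j_++z\partial_2$ and $\partial_2+j_2+z\partial_-$. See \cite{BS} for the Chern-Simons origin of the model and \cite{Cole} for a recent account of its solitons.

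\section{A gapped decoupling limit in supergravity}
\label{sec:KS}

\paragraph{The light modes in AdS$_3$.}
Let us first see why a new background is needed. Write unit AdS$_3$ as $-\cosh^2\!\varrho\,\dd t^2+\dd\varrho^2+\sinh^2\!\varrho\,\dd\phi^2$. In the uplift used in \cite{Osten}, the membrane extends along $t$, a direction $y$ of $T^4$ and the M-theory circle $z$, and $C$ contains $\sinh^2\!\varrho\,\dd t\wedge\dd\phi\wedge\dd z$. The helices $\varrho=\text{const}$, $\phi=\pm y+\phi_0$ have the induced metric $\cosh^2\!\varrho\,(-\dd t^2+\dd y^2)+\dd z^2$. For one of the signs their Lagrangian is
\[
-\cosh^2\!\varrho+\sinh^2\!\varrho=-1 .
\]
They are therefore degenerate with the straight membrane, like the spectrally flowed states of the string \cite{MO}. Around a helix, the sphere fields have the kinetic term
\[
\tfrac12\left(|\partial_tX|^2-|\partial_yX|^2-\cosh^2\!\varrho\;|\partial_zX|^2\right).
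\]
On a long membrane $\varrho$ is thus a light field that couples at leading order. Setting $\varrho=0$ is a consistent truncation, but it does not give the whole low-energy theory.

\paragraph{The background.}
T-duality and uplift take the Klebanov-Strassler solution \cite{KS} to a smooth supersymmetric solution of \eqref{eq:sugra} of Becker-Becker type \cite{BB} (see \cite[section 3.2]{HKO}):
\begin{align}
\dd s^2&=h^{-2/3}\left(-(\dd x^0)^2+(\dd x^1)^2+(\dd x^2)^2\right)+h^{1/3}\left(\dd s_6^2+\dd y^2+\dd w^2\right),\nonumber\\
F&=\dd(h^{-1})\wedge\dd x^0\wedge\dd x^1\wedge\dd x^2+\mathcal F\wedge\dd y+\dd\mathcal B\wedge\dd w. \label{eq:KS}
\end{align}
Here $\dd s_6^2$ is the Ricci-flat metric of the deformed conifold $T^*S^3$, $\mathcal F=g_sF_3$ is the RR flux and $\mathcal B$ is the NSNS two-form. Other sign conventions for the three terms of $F$ amount to reflections of $x^2$, $y$ and $w$. We rescale coordinates so that $h=1$ on the minimal $S^3$, the tip, and take its radius as the unit of length.

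We need the following facts from \cite[section 3]{HKO}.
\begin{itemize}
\item The solution is SO(4)-invariant. In terms of the radial coordinate $\tau\geq0$,
\begin{equation}
h=\frac{I(\tau)}{I(0)},\qquad I(\tau)=\int_\tau^\infty\frac{x\coth x-1}{\sinh^2x}\,(\sinh2x-2x)^{1/3}\,\dd x,\qquad I(0)\approx0.71805 .
\end{equation}
Near the tip, the proper distance from it is $\tau/2$ to leading order.
\item The squared radius of the tip is $g_sM\alpha'/q$, and $\int_{S^3}F_3=4\pi^2M\alpha'$. Hence the pull-back of $\mathcal F$ to the tip is $2q\,\vol_{S^3}$, where
\begin{equation}
q=(3/4)^{1/3}I(0)^{-1/2}\approx1.072 . \label{eq:q}
\end{equation}
The number $1/q\approx0.933$ is the constant $b$ of \cite{HK}.
\item Complex conjugation of the conifold coordinates is an isometry that fixes the tip pointwise. Under it $\mathcal F$ is even and $\mathcal B$ is odd, as is visible in \cite[eqs.\ (69), (70)]{HKO}.
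\end{itemize}
We use coordinates $(g,\xi)\in\mathrm{SU}(2)\times\mathbb R^3$, where $\xi$ is the geodesic normal displacement from the tip in a left-invariant orthonormal frame. At $\xi=0$ one has $\dd s_6^2=|g^{-1}\dd g|^2+|\dd\xi|^2$. The expansion $I(\tau)=I(0)-\frac16(\frac43)^{1/3}\tau^2+\mathcal O(\tau^4)$ gives
\begin{equation}
h=1-\tfrac89q^2|\xi|^2+\mathcal O(|\xi|^4). \label{eq:h}
\end{equation}
By the third fact, \eqref{eq:KS} is invariant under
\begin{equation}
(\xi,w)\mapsto(-\xi,-w). \label{eq:Z2}
\end{equation}
The Poincar\'e lemma along the fibres gives $\mathcal F=2q\,\vol_{S^3}+\dd\mathcal C$, with a two-form $\mathcal C$ that is SU(2)-invariant, is even under \eqref{eq:Z2} and vanishes at $\xi=0$. Thus
\begin{equation}
C=2q\,\varpi\wedge\dd y+C',\qquad C'=(h^{-1}-1)\,\dd x^0\wedge\dd x^1\wedge\dd x^2+\mathcal C\wedge\dd y+\mathcal B\wedge\dd w .
\end{equation}

\paragraph{The tilted membrane.}
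A membrane along $x^0,x^1,y$ would have $\kappa=q$ in \eqref{eq:MZW}, which is not the integrable value. However, tilting the membrane reduces the flux that it sees, and $q>1$. Let us therefore set
\begin{equation}
x^0=\frac{\sigma^0}{\eps},\quad x^1=\frac{\sigma^1}{\eps},\quad y=\frac{\sigma^2}{\eps}\cos\theta-\chi\sin\theta,\quad x^2=\frac{\sigma^2}{\eps}\sin\theta+\chi\cos\theta . \label{eq:tilt}
\end{equation}
The radii of $x^1$, $x^2$ and $y$ are free, and we choose them so that the membrane closes on a torus. Equation \eqref{eq:tilt} only fixes static gauge. All eight transverse fields $(g,\chi,w,\xi)$ remain arbitrary, and their equations imply the longitudinal ones by reparameterisation invariance.

Collect their derivatives in $J_M=(j_M,\partial_M\chi,\partial_Mw,\partial_M\xi)\in\mathfrak{su}(2)\oplus\mathbb R^5$. With $T=\eps T_0$, the action is exactly
\begin{equation}
S=T_0\int\left(\eps^{-2}\Lambda(\xi,\eps J)\,\dd^3\sigma+2q\,\varpi\wedge(\cos\theta\,\dd\sigma^2-\eps\sin\theta\,\dd\chi)\right). \label{eq:exact}
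\end{equation}
The function $\Lambda(\xi,p)$ is the Lagrangian $-\sqrt{-\gamma}+C'$ evaluated on the vectors $E_M+p_M$, where $E_0=\partial_{x^0}$, $E_1=\partial_{x^1}$ and $E_2=\cos\theta\,\partial_y+\sin\theta\,\partial_{x^2}$. It is smooth near the origin, does not depend on $g$ or $\eps$, and is invariant under \eqref{eq:Z2}.

\paragraph{The mass gap.}
The potential $V=-\Lambda(\xi,0)$ is
\begin{equation}
V=h^{-1}\sqrt{\sin^2\theta+h\cos^2\theta}-(h^{-1}-1)\sin\theta=\sin\theta+\frac{\cos^2\theta}{\sin\theta+\sqrt{\sin^2\theta+h\cos^2\theta}} .
\end{equation}
For $\cos\theta\neq0$ it decreases strictly with $h$, and $h$ decreases strictly with $\tau$. The tip is therefore the global minimum. There $V=1$ and $\dd V/\dd h=-\frac12(1-\sin\theta)^2$.

The terms of $\Lambda$ linear in $p$ come from the off-diagonal metric component $(h^{-2/3}-h^{1/3})\sin\theta\cos\theta$ and from the first term of $C'$. Both are $\mathcal O(|\xi|^2|p|)$. The other two terms of $C'$ are $\mathcal O(|\xi||p|^2)$ and $\mathcal O(|p|^3)$. With \eqref{eq:h}, this gives
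\begin{equation}
\Lambda=-1-\tfrac12\,p^M\!\cdot p_M-\tfrac12m^2|\xi|^2+\mathcal O\big(|(\xi,p)|^3\big),\qquad m^2=\tfrac89q^2(1-\sin\theta)^2 . \label{eq:Taylor}
\end{equation}
The three modes $\xi$ have energies $\sqrt{\vec k^2+m^2/\eps^2}$. Unlike the AdS$_3$ modes, they become infinitely heavy at every momentum.

\paragraph{The critical angle.}
Finite energy requires $\xi=\mathcal O(\eps)$. For $\xi=\eps\zeta/m$ with $\zeta$ and the other fields fixed, \eqref{eq:exact} becomes, up to a constant,
\begin{equation}
S=T_0\int\left(-\tfrac12\left(j^M\!\cdot j_M+\partial^M\chi\,\partial_M\chi+\partial^Mw\,\partial_Mw+|\zeta|^2\right)\dd^3\sigma+2q\cos\theta\;\varpi\wedge\dd\sigma^2\right)+\mathcal O(\eps).
\end{equation}
The field $\zeta$ is auxiliary, $\chi$ and $w$ are free, and $g$ obeys \eqref{eq:MZW} with $\kappa=q\cos\theta$. We obtain the MZW-model at
\begin{equation}
\cos\theta=\frac1q,\qquad \theta\approx\pm21^\circ,\qquad m^2=\frac89\,\frac{1-\sin\theta}{1+\sin\theta}. \label{eq:critical}
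\end{equation}
From now on $\theta$ takes one of these two values.

\section{The MZW-model as a limit of membrane solutions}
\label{sec:conv}

\subsection{Convergence}

The expansion above holds $\zeta$ fixed, whereas an excited massive mode oscillates with frequency $m/\eps$. The next statement includes such modes. Let $\|\cdot\|_s$ be the Sobolev norm of order $s$ on the fixed torus with coordinates $(\sigma^1,\sigma^2)$, and let $J^{\ell}=(j,\partial\chi,\partial w)$ be the light part of $J$.

\paragraph{Theorem.}
\emph{Let $s\geq3$ be an integer and $K,t_*>0$. Let $\bar g$ solve the MZW equation and $\bar\chi,\bar w$ the wave equation on $[0,t_*]\times T^2$, with currents $\bar J^\ell\in C([0,t_*],H^s)$. Then there are $\eps_0,c>0$ such that the following holds for $\eps<\eps_0$. Give the membrane \eqref{eq:exact} the Cauchy data of $(\bar g,\bar\chi,\bar w)$, together with any data for $\xi$ such that}
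\begin{equation}
\sum_M\|\partial_M\xi\|_s+\eps^{-1}\|\xi\|_s\leq K\qquad\text{at }\sigma^0=0 .
\end{equation}
\emph{The solution exists on all of $[0,t_*]$, and on this interval}
\begin{equation}
\|J^\ell-\bar J^\ell\|_{s-1}+\|\xi\|_s\leq c\,\eps . \label{eq:rate}
\end{equation}

The proof is in appendix \ref{app:proof}. Integrating $\partial_0g=gj_0$ shows that $g-\bar g$ is also uniformly $\mathcal O(\eps)$. The data need not be small, and the massive modes may carry as much energy as the sphere fields. In particular, any smooth periodic MZW solution is followed by a membrane over any finite interval on which it exists.

\paragraph{The rate is optimal.}
Take vanishing data for $\xi$, $w$ and $\chi$. By \eqref{eq:Z2} and uniqueness, $\xi$ and $w$ stay zero. Then $\Lambda=-\sqrt{-\det(\eta_{MN}+p_M\cdot p_N)}$ is even in $p$, and the equation for $\chi$ is
\begin{equation}
\partial^M\partial_M\chi=-2\eps\tan\theta\,\det(j_0,j_1,j_2)+\mathcal O(\eps^2) \label{eq:chi}
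\end{equation}
in the sense of distributions. If $\|\partial\chi\|_{s-1}$ were $o(\eps)$ on $[0,t_*]$, then dividing by $\eps$ and using \eqref{eq:rate} would give $\det(\bar j_0,\bar j_1,\bar j_2)\equiv0$. This fails whenever the three initial currents are linearly independent at some point.

\subsection{Exact solitons}

Some MZW solutions receive no correction at all. Put $\xi=w=\chi=0$ and $\hat\gamma_{MN}=\eta_{MN}+\eps^2j_M\cdot j_N$. The full membrane equations reduce to
\begin{equation}
\partial_M\big(\sqrt{-\hat\gamma}\,\hat\gamma^{MN}j_N\big)+[j_0,j_1]=0,\qquad\det(j_0,j_1,j_2)=0 . \label{eq:reduced}
\end{equation}
Suppose that, for a constant unit time-like vector $n$ and a function $\lambda$,
\begin{equation}
j_M\cdot j_N=\lambda\,(\eta_{MN}+n_Mn_N). \label{eq:conformal}
\end{equation}
Then $n^Mj_M=0$, so the determinant vanishes. Moreover $\sqrt{-\hat\gamma}=1+\eps^2\lambda$ and $\hat\gamma^{MN}j_N=j^M/(1+\eps^2\lambda)$. Hence \eqref{eq:reduced} is precisely the MZW equation, for every $\eps$.

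Ward's one-solitons \cite{Ward} (see also \cite[section 3.2]{Cole}) map into a round two-sphere in SU(2). They do so holomorphically in a complex linear coordinate $Z(\sigma)$ with $\dd Z$ null. The pulled-back metric is proportional to $\dd Z\,\dd\bar Z$, and so has the form \eqref{eq:conformal}, with $n$ the velocity of the soliton. Therefore \emph{all one-solitons, of any degree and velocity, are exact membrane solutions in \eqref{eq:KS}}. On the torus one takes elliptic functions of $Z$, as in \cite{DT}.

\section{An elliptic deformation of the limit}
\label{sec:ell}

\subsection{The model}

The MZW-model uses only one of the three forms $B_N$. Using all three gives further integrable limits. Let $\sn,\cn,\dn$ be the Jacobi functions of $\rho$ with modulus $0\leq k<1$, and take
\begin{align}
H&=\dd\rho^2+\sn^2\dd\phi_0^2+\cn^2\dd\phi_1^2+\dn^2\dd\phi_2^2,\label{eq:ell}\\
B_0&=-k\cn^2\dd\phi_1\wedge\dd\phi_2,\qquad B_1=k\sn^2\dd\phi_2\wedge\dd\phi_0,\qquad B_2=\sn^2\dd\phi_0\wedge\dd\phi_1.\nonumber
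\end{align}
Let $\rho$ run over a quarter period, and let $\phi_0$ and $\phi_1$ have periods $2\pi$ and $2\pi/\sqrt{1-k^2}$. With $\phi_2$ periodic, $H$ and $F_N$ are analytic on $S^3\times S^1$. At $k=0$, \eqref{eq:SH} is the MZW-model with one free field. For $k>0$ the target is not homogeneous, since its scalar curvature is
\begin{equation}
R_H=6\Sigma,\qquad\Sigma=1+k^2-3k^2\sn^2 .
\end{equation}
The energy density $\frac12\sum_M|\partial_MX|^2-B_0(\partial_1X,\partial_2X)$ is positive definite, because $|B_0|=k\cn/\dn\leq k<1$.

Regard a three-form $Y$ as a bracket, $\langle Y(a,b),c\rangle=Y(a,b,c)$, and write $Y_a=Y(a,\cdot)$. Set $P=\frac12(F_0+F_1)$, $\bar P=\frac12(F_0-F_1)$, $Q=\frac12F_2$ and $X_M=\partial_MX$. The equation of motion of \eqref{eq:SH} is
\begin{equation}
\mathcal E:=\nabla_+X_--\nabla_2X_2-P(X_2,X_-)-Q(X_-,X_+)-\bar P(X_+,X_2)=0 .
\end{equation}
On the pulled-back tangent bundle, define
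\begin{align}
L_1(z)&=\nabla_++Q_{X_+}-P_{X_2}+z\left(\nabla_2+\bar P_{X_+}-Q_{X_2}\right),\nonumber\\
L_2(z)&=\nabla_2+Q_{X_2}-P_{X_-}+z\left(\nabla_-+\bar P_{X_2}-Q_{X_-}\right).
\end{align}
Appendix \ref{app:Lax} shows that
\begin{equation}
[L_1(z),L_2(z)]=-\left(P+2zQ+z^2\bar P\right)_{\mathcal E}. \label{eq:Lax}
\end{equation}
For $k>0$ the $F_N$ have no common kernel, so the Lax equation for all $z$ is equivalent to $\mathcal E=0$.

Deformations of self-dual Yang-Mills type have been constructed from twistor space in \cite{BS,CCHLT,AP}. The model \eqref{eq:ell} may be a real form of a reduction of the trigonometric action in \cite{BS}; we have not established this. Its interest here is that it is a limit of the membrane.

\subsection{Embedding into a supergravity solution}

Let $k^2<\frac12$, so that $\Sigma>0$. On the ten-manifold $\mathcal N=\mathbb R^{1,2}\times\mathcal M_H\times\mathbb R^3$ with its product metric, take the closed form
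\begin{equation}
F|_{\mathcal N}=F_N\wedge\dd x^N+f\,\vol_H,\qquad f=\sqrt{8\Sigma}.
\end{equation}
We extend these data in a Gaussian normal coordinate $r$, with vanishing extrinsic curvature and $\iota_{\partial_r}F=0$ at $r=0$. In the gauge $\iota_{\partial_r}C=0$, the tangential components of \eqref{eq:sugra} have Cauchy-Kovalevskaya form in $r$. The others are constraints, which the Bianchi identities propagate as in the usual initial value problem. For our data the constraints are
\[
R_H=\tfrac12|F|^2,\qquad F\wedge F=0 .
\]
The first holds because $|F|^2=4\Sigma+f^2=12\Sigma$, and the second because $\dim\mathcal M_H=4$. By uniqueness, translation invariance and compactness of $\mathcal M_H$, the local solutions patch to an analytic supergravity solution on a collar $|r|<r_0$.

It remains to find the mass of $r$. Write the longitudinal metric as $\eta_{MN}+r^2s_{MN}+\dots$. At $r=0$ one has $R_{MN}=-s_{MN}$, and \eqref{eq:sugra} gives
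\[
\eta^{MN}s_{MN}=-\tfrac12\cdot4\Sigma+\tfrac12|F|^2=4\Sigma .
\]
The Maxwell equation gives $\partial_rF_{r012}=0$ there, so $C$ does not contribute to the potential at order $r^2$. Thus $V=1+2\Sigma r^2+\dots$ and $m^2=4\Sigma\geq4(1-2k^2)$. The flux $f\vol_H$ has no longitudinal leg and enters the action only at order $\eps$. The limit of the full membrane action is therefore the model \eqref{eq:ell} and three free fields, with one massive field.

This is weaker than the result for the MZW-model in two respects. The background is only constructed on a collar. The limit is only derived at the level of the action, since the theorem requires a constant mass.

\section{Outlook}

We have shown that the MZW-model, with two free fields, is the entire light bosonic sector of a membrane in a smooth supergravity background, and that it approximates the dynamics with an error of order $\eps$. Several questions remain.
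\begin{itemize}
\item How do the fermions of the supermembrane and quantum corrections affect the limit? The present analysis is classical, and neglects backreaction.
\item Ward's solitons are exact one at a time, but \eqref{eq:chi} shows that generic solutions source $\chi$. How much energy is radiated in the soliton collisions described in \cite{Cole}?
\item Does the model \eqref{eq:ell} arise in a globally smooth background?
\end{itemize}

\appendix

\section{Proof of the convergence theorem}
\label{app:proof}

We use the standard theory of symmetric hyperbolic systems \cite[chapter 2]{Majda}. For $s\geq3$ in two space dimensions, $H^s$ data have a unique local solution. It continues as long as its $H^s$ norm is bounded and it stays in a compact part of the domain of hyperbolicity. We also use the Moser product and commutator inequalities, and the fact that $H^{s-1}$ is an algebra contained in $L^\infty$.

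\paragraph{First-order form.}
Let $\zeta=m\xi/\eps$ and $U=(J_0,J_1,J_2,\zeta)$, so that $\Lambda$ is a function of $\eps U$. By $\mathcal O(U^n)$ we mean a form of degree $n$ in $U$ whose coefficients are smooth functions of $\eps U$. With $\Pi^M=\eps^{-1}\partial\Lambda/\partial p_M$, the Euler-Lagrange equations of \eqref{eq:exact} are
\begin{equation}
\partial_M\Pi^M=[\Pi^M,J_M]+\eps^{-2}\partial_\xi\Lambda+W . \label{eq:EL}
\end{equation}
Brackets act on the $\mathfrak{su}(2)$ components, the term $\partial_\xi\Lambda$ occurs only in the $\xi$ components, and $W$ is the Wess-Zumino force. By \eqref{eq:Taylor} and \eqref{eq:critical},
\begin{equation}
\Pi^M=-J^M+\eps\,\mathcal O(U^2),\qquad\eps^{-2}\partial_\xi\Lambda=-\frac m\eps\zeta+\mathcal O(U^2),\qquad W=[j_0,j_1]+\eps\,\mathcal O(U^3). \label{eq:orders}
\end{equation}
Let $a^{MN}=\partial^2\Lambda/\partial p_M\partial p_N$. Then $(a^{MN})^T=a^{NM}$, and $a^{MN}=-\eta^{MN}\mathbf 1$ at the origin. Since $\partial^2\Lambda/\partial p\,\partial\xi$ vanishes at the origin, $\partial_M\Pi^M=a^{MN}\partial_MJ_N+\mathcal O(U^2)$. Using the identity
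\begin{equation}
\partial_0J_i=\partial_iJ_0-[J_0,J_i],\qquad i=1,2, \label{eq:flat}
\end{equation}
we obtain the system
\begin{align}
a^{00}\partial_0J_0+(a^{0i}+a^{i0})\partial_iJ_0+a^{il}\partial_iJ_l+\frac m\eps\zeta&=\mathcal O(U^2),\nonumber\\
-a^{il}\partial_0J_l+a^{il}\partial_lJ_0&=a^{il}[J_0,J_l],\\
\partial_0\zeta-\frac m\eps J_0^\xi&=0.\nonumber
\end{align}
It has the form
\begin{equation}
A^M(\eps U)\,\partial_MU+\eps^{-1}\mathcal LU=\mathcal O(U^2), \label{eq:system}
\end{equation}
with symmetric $A^M$ and $A^0(0)=\mathbf 1$. The matrix $\mathcal L$ is constant and antisymmetric, and acts only on the massive components $U^m=(J^\xi_M,\zeta)$.

Conversely, let $U$ solve \eqref{eq:system} with data that come from an embedding. Define the fields by integrating $J_0$ in time. Their spatial currents obey \eqref{eq:flat}, as do the components $J_i$ of $U$. The difference solves a homogeneous linear ODE with zero data, so it vanishes. Hence \eqref{eq:system} is equivalent to the membrane equations.

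\paragraph{A uniform estimate.}
Assume that $\eps\|U\|_{W^{1,\infty}}$ is smaller than a fixed small constant. For a spatial multi-index with $|\alpha|\leq s$, multiply \eqref{eq:system} by $(A^0)^{-1}$, apply $\partial^\alpha$, and multiply by $A^0$. The result is
\[
\left(A^M\partial_M+\eps^{-1}\mathcal L\right)\partial^\alpha U=A^0\Big(\partial^\alpha\mathcal O(U^2)-[\partial^\alpha,(A^0)^{-1}A^i]\partial_iU-[\partial^\alpha,\eps^{-1}((A^0)^{-1}-\mathbf 1)]\mathcal LU\Big).
\]
Put $\nu=\|U\|_\infty+\eps\|\nabla U\|_\infty$. Since $\eps^{-1}((A^0)^{-1}-\mathbf 1)=\mathcal O(U)$, the Moser inequalities bound the right side in $L^2$ by a constant times $\nu\|U\|_s$. Solving \eqref{eq:system} for $\eps\partial_0U$ bounds $\|\partial_MA^M\|_\infty$ by a constant times $\nu$. When we pair with $\partial^\alpha U$ and integrate, the term with $\mathcal L$ drops out by antisymmetry. Gronwall's inequality gives
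\begin{equation}
\|U(t)\|_s\leq c_0\|U(0)\|_s\exp\Big(c_0\int_0^t\nu\Big), \label{eq:energy}
\end{equation}
with $c_0$ independent of $\eps$.

Now suppose that $\|U\|_s\leq K_*$ on $[0,t']\subset[0,t_*]$, for a constant $K_*$ to be chosen. Constants written $c(K_*)$ may depend on $K_*$, the others do not. We take $\eps$ small depending on $K_*$.

\paragraph{The light fields.}
Use the momentum in place of the velocity, and let $Y=(Y_0,Y_1,Y_2)$ be the light components of $(\Pi^0,J_1,J_2)$. By \eqref{eq:orders}, $\|Y-J^\ell\|_s\leq c(K_*)\eps$. Since $[J^M,J_M]=0$, the light components of \eqref{eq:EL} and \eqref{eq:flat} give
\begin{equation}
\partial_0Y_0=\partial_iY_i+[Y_0,Y_1]+\eps\mathcal R_0,\qquad\partial_0Y_i=\partial_iY_0-[Y_0,Y_i]+\eps\mathcal R_i .
\end{equation}
The remainders contain only spatial derivatives of $U$, so $\|\mathcal R\|_{s-1}\leq c(K_*)$. This is the reason for using $\Pi^0$: the fast time derivatives of the massive fields never appear. The currents $\bar J^\ell$ solve the same system with $\mathcal R=0$. Its linear part conserves the $H^{s-1}$ norm, so Gronwall's inequality gives
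\begin{equation}
\|J^\ell-\bar J^\ell\|_{s-1}\leq c(K_*)\,\eps . \label{eq:light}
\end{equation}
In particular, $\|J^\ell\|_{s-1}\leq K_1:=1+\sup\|\bar J^\ell\|_{s-1}$.

\paragraph{The massive fields.}
Multiplying \eqref{eq:system} by $(A^0)^{-1}$ and expanding in $\eps$ gives
\begin{equation}
\partial_0U+A^i(0)\partial_iU+\eps^{-1}\mathcal LU=\mathcal Q(U,U)+\eps\mathcal R',\qquad\|\mathcal R'\|_{s-1}\leq c(K_*),
\end{equation}
with a constant quadratic form $\mathcal Q$. The left side does not mix light and massive components. The system is equivariant under \eqref{eq:Z2}, under which $U^m$ is odd. Hence the massive components of $\mathcal Q$ contain no term quadratic in $U^m$, and
\[
\frac{\dd}{\dd t}\|U^m\|_{s-1}\leq c_1K_1\left(K_1+\|U^m\|_{s-1}\right)+c(K_*)\,\eps .
\]
It follows that $\|U\|_{s-1}\leq K_2$ on $[0,t']$, where $K_2$ depends on $K$, $K_1$ and $t_*$, but not on $K_*$.

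\paragraph{Closing the argument.}
The Sobolev inequality now gives $\nu\leq c_2K_2+1$. Let $K_0$ be a bound for $\|U(0)\|_s$ that is independent of $\eps$, and choose
\[
K_*=2c_0K_0\exp\big(c_0(c_2K_2+1)t_*\big).
\]
Then \eqref{eq:energy} improves the assumed bound to $\|U\|_s\leq K_*/2$. By continuity and the continuation criterion, the solution exists on $[0,t_*]$ and obeys this bound there. The estimate \eqref{eq:light} and $\xi=\eps\zeta/m$ give \eqref{eq:rate}. \hfill$\square$

\section{The Lax pair of the elliptic model}
\label{app:Lax}

Write $YY'(ab|cd)=\langle Y(a,b),Y'(c,d)\rangle$. The endomorphism $Y_a$ acts on three-forms by
\[
(Y_a\cdot Y')(b,c,d)=-YY'(ab|cd)-YY'(ac|db)-YY'(ad|bc).
\]
In four dimensions every three-form is a multiple of the volume form of a hyperplane, and so satisfies the Jacobi identity. Thus $Y_a\cdot Y=0$, $Y_a\cdot Y'=-Y'_a\cdot Y$ and $[Y_a,Y_b]=Y_{Y(a,b)}$.

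\paragraph{Two identities.}
With $\epsilon^{012}=1$, the background \eqref{eq:ell} satisfies
\begin{equation}
\nabla_aF^N=-\tfrac14\epsilon^{NKL}(F_K)_a\cdot F_L,\qquad\langle R(a,b)c,d\rangle=-\tfrac14\eta^{MN}F_MF_N(ab|cd). \label{eq:ids}
\end{equation}
To see this, orient $\mathcal M_H$ by $\vol_H=-\sn\cn\dn\,\dd\rho\wedge\dd\phi_0\wedge\dd\phi_1\wedge\dd\phi_2$. Then $F_N=2\iota_{u_N}\vol_H$ for the Killing vectors $u_N=(k\partial_{\phi_0},k\partial_{\phi_1},\partial_{\phi_2})$, whose lengths are $f_N=(k\sn,k\cn,\dn)$. The first identity becomes $\langle\nabla_au^N,d\rangle=\vol_H(u_K,u_L,a,d)$ for cyclic $(N,K,L)$. This is equivalent to
\begin{equation}
f_0'=f_1f_2,\qquad f_1'=-f_2f_0,\qquad f_2'=-f_0f_1, \label{eq:top}
\end{equation}
which are the equations of the Jacobi functions. Both sides of the second identity are diagonal on the coordinate planes. By \eqref{eq:top}, the sectional curvatures of the planes $(\phi_K,\phi_L)$ and $(\rho,\phi_N)$ are, without summation,
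\[
-\frac{f_K'f_L'}{f_Kf_L}=\eta^{NN}f_N^2,\qquad-\frac{f_N''}{f_N}=\eta^{KK}f_K^2+\eta^{LL}f_L^2 .
\]
These agree with \eqref{eq:ids}, and they sum to $R_H/2=3\Sigma$. The case $k=0$ follows by continuity.

\paragraph{The commutator.}
The first identity in \eqref{eq:ids} contains $\nabla_aP=-Q_a\cdot P$ and $\nabla_aQ=\frac14(P_a\cdot\bar P-\bar P_a\cdot P)$. Hence $P$ is parallel for the connection $D_a=\nabla_a+Q_a$, and
\[
(\nabla_aQ)(b,c,d)-(\nabla_bQ)(a,c,d)=\tfrac12(\bar PP-P\bar P)(ab|cd).
\]
The second identity reads $R=\frac12(P\bar P+\bar PP)-QQ$. The curvature of $D$ is therefore
\[
R(a,b)+(\nabla_aQ)_b-(\nabla_bQ)_a+[Q_a,Q_b]=P_{\bar P(a,b)} .
\]
At $z=0$ we find
\[
[D_+-P_{X_2},\,D_2-P_{X_-}]=P_{\bar P(X_+,X_2)}-P_{D_+X_-}+P_{D_2X_2}+P_{P(X_2,X_-)}=-P_{\mathcal E}.
\]
Both \eqref{eq:ids} and $\mathcal E$ are Lorentz covariant when $F_N$ transforms as a covector. We may thus repeat the calculation in the frame $(\partial_++2z\partial_2+z^2\partial_-,\ \partial_2+z\partial_-,\ \partial_-)$. There $P$ becomes $P+2zQ+z^2\bar P$, $Q$ becomes $Q+z\bar P$, and the two operators become $L_1(z)+zL_2(z)$ and $L_2(z)$. This proves \eqref{eq:Lax}.

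\end{document}
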